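\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\title{An elementary approach to the virtual levels of positively projected massless Coulomb-Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\let\Re\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Morozov and M\"uller determined which self-adjoint realisations of the massless Coulomb-Dirac operator on the half-line have a virtual level at zero after restriction to the positive spectral subspace, and bounded the number of negative eigenvalues for all the others. We give a short proof of their theorem which needs neither a spectral representation nor special functions. It rests on a pointwise bound for functions of bounded energy in terms of the zero energy solution. Their weighted Lieb-Thirring estimates follow from the same bound.
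\end{abstract}

\section{Introduction}

The estimates of \cite{MMGraphene} for graphene with a Coulomb impurity do not control the number of negative eigenvalues at the critical coupling. Morozov and M\"uller \cite{MM} explained this by a virtual level at zero: arbitrarily weak attractive potentials create negative spectrum of the positively projected operator. Their main result (Theorem 3 in \cite{MM}) decides whether such a level is present for every self-adjoint realisation $D^{\nu,\kappa}_\theta$ of the differential expression
\begin{align}\label{symbol}
 d^{\nu,\kappa} :=\begin{pmatrix} -\nu/r & -\frac{\mathrm d}{\mathrm dr} -\frac\kappa r\\ \frac{\mathrm d}{\mathrm dr} -\frac\kappa r & -\nu/r\end{pmatrix}, \qquad \nu,\kappa\in\mathbb R,
\end{align}
on $\mathbb R_+ =(0,\infty)$. The purpose of this article is to give a simpler proof of that theorem. We write
\begin{align*}
 \beta :=\sqrt{\kappa^2 -\nu^2}\in[0,\infty)\cup\mathrm i\mathbb R_+, \qquad b :=\Re\beta.
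\end{align*}

A realisation is labelled by an angle $\theta\in[0,\pi)$, which selects a real solution $A$ of $d^{\nu,\kappa}A =0$. For $\beta\geqslant1/2$ only $\theta =\pi/2$ occurs. The admissible triples $(\nu,\kappa,\theta)$ fall into the three classes of Table 1.

\begin{center}
\begin{tabular}{l|lcc}
 class & parameters & $|A(r)|$ for large $r$ & virtual level\\ \hline
 $\mathfrak M_{\mathrm I}$ & $\beta\in\mathrm i\mathbb R_+$ or $\kappa =0$, any $\theta$ & $1$ & yes\\
 & $\beta =0\neq\kappa$, $\theta =\pi/2$ & $1$ & yes\\
 & $\beta\in(0,1/2)$, $\theta =0$ & $r^{-\beta}$ & yes\\ \hline
 $\mathfrak M_{\mathrm{II}}$ & $\beta\in(0,1/2)$, $\theta\neq0$ & $r^\beta$ & no\\
 & $\beta\geqslant1/2$, $\theta =\pi/2$ & $r^\beta$ & no\\ \hline
 $\mathfrak M_{\mathrm{III}}$ & $\beta =0\neq\kappa$, $\theta\neq\pi/2$ & $\ln r$ & no
\end{tabular}\\ \medskip
Table 1
\end{center}

The proof in \cite{MM} begins by diagonalising $D^{\nu,\kappa}_\theta$. This requires solving the eigenvalue equation by Kummer functions, finding their asymptotics at both endpoints, and computing the Green function and the spectral density case by case. The eigenvalue bounds then come from the Birman-Schwinger principle and a trace inequality. For the homogeneous realisations another diagonalisation, by Whittaker functions, is given in \cite{DR}.

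We solve the differential equation at zero energy only, and argue in three steps.
\begin{enumerate}
 \item Variation of constants shows that a function with energies in $[0,E)$ is dominated by a multiple of $|A|$ on $(0,1/E)$. This is Theorem \ref{t: pointwise}, which takes the place of the spectral representation.
 \item On $\mathfrak M_{\mathrm I}$ some dilation preserves the boundary condition. Averages of the dilates of one function converge to $A$ while their energy tends to zero, and this produces the virtual level.
 \item On $\mathfrak M_{\mathrm{II}}$ and $\mathfrak M_{\mathrm{III}}$ a single counting estimate, Lemma \ref{l: counting}, reduces the eigenvalue bounds to elementary integrals. They converge because $\int_1^\infty r^{-1}|A(r)|^{-2}\,\mathrm dr <\infty$ in exactly these two classes.
\end{enumerate}
We obtain all of Theorem 3 of \cite{MM}, with the same weights and the same uniformity in $\theta$, and with a slightly better bound on $\mathfrak M_{\mathrm{III}}$. The Lieb-Thirring estimates (Theorem 4 there) follow in a few lines. The explicit spectral representation of \cite{MM} is neither used nor reproved.

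Several ideas are taken from earlier work. The counting argument is due to Rumin \cite{Rumin} and Frank \cite{Frank}; we apply it with a bound on the local density of states that depends on the position. Our trial functions are discrete analogues of those in \cite{MM}. The action of dilations on the realisations, including its periodicity for imaginary $\beta$, is described in \cite{DR}. Estimating spectral quantities on the energy scale $E$ through solutions on a matching length scale is familiar from subordinacy theory, see \cite{JL}. For Fourier multipliers, an alternative between virtual levels and eigenvalue bounds of a similar form is proved in \cite{HHRV}.

Section 2 contains the precise statements, and Sections 3--5 contain the proofs.

\section{Main results}

We denote by $\|\cdot\|$ the norm of $\mathsf L^2 :=\mathsf L^2(\mathbb R_+,\mathbb C^2)$, by $|\cdot|$ the norm of $\mathbb C^2$, and by $P_{\mathcal I}(\cdot)$ the spectral projectors. The notation $X\lesssim Y$ means $X\leqslant CY$ with $C$ depending only on $\nu$, $\kappa$ and, where they occur, the exponents $q$ and $\gamma$. In particular, \emph{these constants never depend on $\theta$}. We write $X\asymp Y$ if $X\lesssim Y\lesssim X$.

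\subsection{The operators and their zero energy solutions}

The equation $d^{\nu,\kappa}f =g$ is equivalent to
\begin{align}\label{ode}
 f' =\frac Brf -Jg, \qquad B :=\begin{pmatrix}\kappa&\nu\\ -\nu&-\kappa\end{pmatrix}, \quad J :=\begin{pmatrix}0&-1\\ 1&0\end{pmatrix}.
\end{align}
Here $\tr B =0$ and $B^2 =\beta^2\mathbb I$. The solutions for $g =0$ are $r^Bu$ with $u\in\mathbb C^2$. In the normalisation of \cite{MM}, a basis of them is
\begin{align*}
 (\Psi_U,\Psi_M) :=\begin{cases}
  \Big(r^{\mathrm i\nu}\binom1{\mathrm i},\ r^{-\mathrm i\nu}\binom1{-\mathrm i}\Big), &\text{for }\kappa =0;\\
  \Big(\kappa r^{-\beta}\binom{\kappa -\beta}{-\nu},\ \kappa r^\beta\binom{\kappa +\beta}{-\nu}\Big), &\text{for }\kappa\neq0,\ \beta\in\mathrm i\mathbb R_+;\\
  \Big(\ln r\binom{-\nu}\kappa -\frac1{2\kappa}\binom\nu\kappa,\ \binom{-\nu}\kappa\Big), &\text{for }\kappa\neq0,\ \beta =0;\\
  \Big(r^{-\beta}\binom\nu{-\kappa -\beta},\ \kappa r^\beta\binom{\kappa +\beta}{-\nu}\Big), &\text{for }\beta >0,\ \beta\neq-\kappa;\\
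  \Big(r^{-\beta}\binom10,\ \beta r^\beta\binom01\Big), &\text{for }\beta =-\kappa >0.
 \end{cases}
\end{align*}
We put $A :=\mathrm e^{\mathrm i\theta}\Psi_U +\mathrm e^{-\mathrm i\theta}\Psi_M$ in the first two cases and $A :=\cos\theta\,\Psi_U +\sin\theta\,\Psi_M$ in the other three. Then $A$ is real and vanishes nowhere. Since $|xu +yw|\asymp|x| +|y|$ for fixed linearly independent vectors $u,w$, we have
\begin{align}\label{size}
 |A(r)|\asymp\begin{cases}
  r^{-b}, &\text{on }\mathfrak M_{\mathrm I};\\
  \sin\theta\;r^{-\beta}\max\{r,a\}^{2\beta},\quad a :=|\cot\theta|^{1/(2\beta)}, &\text{on }\mathfrak M_{\mathrm{II}};\\
  |\cos\theta|\big(1 +\ln^2(\mathrm e^{\tan\theta}r)\big)^{1/2}, &\text{on }\mathfrak M_{\mathrm{III}}.
 \end{cases}
\end{align}

The realisations are given by Weyl's classical theory, see \cite{Weidmann}. The expression \eqref{symbol} is in the limit point case at infinity, and in the limit circle case at zero if and only if $b <1/2$. The maximal operator acts as $d^{\nu,\kappa}$ on all locally absolutely continuous $f\in\mathsf L^2$ with $d^{\nu,\kappa}f\in\mathsf L^2$. For $\beta\geqslant1/2$ it is self-adjoint and is denoted by $D^{\nu,\kappa}_{\pi/2}$. For $b <1/2$ the self-adjoint realisations $D^{\nu,\kappa}_\theta$, $\theta\in[0,\pi)$, are its restrictions by the boundary conditions
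\begin{align}\label{bc}
 \lim_{r\to+0}\big\langle Jf(r),A(r)\big\rangle_{\mathbb C^2} =0.
\end{align}
From now on we abbreviate $D :=D^{\nu,\kappa}_\theta$.

\subsection{Pointwise bound for functions of bounded energy}

For $E\in(0,\infty]$ let $\mathfrak H_E :=P_{[0,E)}(D)\mathsf L^2$. For finite $E$ this space lies in the domain $\mathfrak D(D)$, so its elements are continuous. Let
\begin{align*}
 \omega(E,r) :=\frac{|A(r)|^2}{\big|A\big(\max\{r,1/E\}\big)\big|^2}, \qquad E,r\in\mathbb R_+.
\end{align*}

\begin{thm}\label{t: pointwise}
For every realisation, all $E,r\in\mathbb R_+$ and all $f\in\mathfrak H_E$ we have
\begin{align}\label{pointwise}
 |f(r)|^2\lesssim E\,\omega(E,r)\|f\|^2.
\end{align}
\end{thm}

\subsection{Existence and absence of virtual levels}

Let $V$ be a measurable function on $\mathbb R_+$ with values in the Hermitian $2\times2$ matrices. Its modulus $|V|$ and positive part $V_+$ are given by the functional calculus, and we set
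\begin{align*}
 v(r) :=\big\|V_+(r)\big\|_{\mathbb C^{2\times2}}, \qquad \mathfrak Q :=\mathfrak H_\infty\cap\mathfrak D\big(|D|^{1/2}\big).
\end{align*}
As in \cite{MM}, statements about the perturbed operator are made under the following assumption.

\paragraph{Hypothesis A.} \emph{The form $\mathfrak v[\psi] :=\big\langle|V|^{1/2}\psi,(\sign V)|V|^{1/2}\psi\big\rangle$ is defined on $\mathfrak Q$ and is bounded relative to $\|D^{1/2}\psi\|^2$ with a bound less than one.}
\medskip

By the KLMN theorem the form $\|D^{1/2}\psi\|^2 -\mathfrak v[\psi]$ on $\mathfrak Q$ then defines a self-adjoint operator $D(V)$ in $\mathfrak H_\infty$ which is bounded from below. For $\tau\geqslant0$ let $N_\tau(V) :=\rank P_{(-\infty,-\tau)}\big(D(V)\big)$.

\begin{thm}\label{t: alternative}\
\begin{enumerate}
 \item[\emph{I.}] Let $(\nu,\kappa,\theta)\in\mathfrak M_{\mathrm I}$ and suppose that
\begin{align}\label{integrability}
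 \int_0^\infty\big\|V(r)\big\|_{\mathbb C^{2\times2}}r^{2 -2b}\,\mathrm dr <\infty, \qquad \int_0^\infty\big\langle A,|V|A\big\rangle_{\mathbb C^2}\,\mathrm dr <\infty.
\end{align}
If $\int_0^\infty\langle A,VA\rangle_{\mathbb C^2}\,\mathrm dr >0$, then $D(V)$ has negative spectrum.
 \item[\emph{II.}] Let $(\nu,\kappa,\theta)\in\mathfrak M_{\mathrm{II}}$ and $q\in(1,1 +2\beta)$. Then
\begin{align}\label{CLR II}
 N_0(V)\lesssim\int_0^\infty v(r)^q\,r^{-2\beta}\max\big\{r,|\cot\theta|^{1/(2\beta)}\big\}^{q -1 +2\beta}\,\mathrm dr.
\end{align}
 \item[\emph{III.}] Let $(\nu,\kappa,\theta)\in\mathfrak M_{\mathrm{III}}$. Then
\begin{align}\label{CLR III}
 N_0(V)\lesssim\int_0^\infty v(r)\Big(\ln^2(\mathrm e^{\tan\theta}r) +\ln\big(\mathrm e +rv(r)\big)\Big)\,\mathrm dr.
\end{align}
\end{enumerate}
In parts \emph{II} and \emph{III}, $V_+$ satisfies Hypothesis A whenever the right hand side is finite.
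\end{thm}

Parts I and II are those of Theorem 3 in \cite{MM}. (For $\beta =-\kappa\in(0,1/2)$ and $\theta =0$ the formula for $A$ printed there gives zero; here $A =\Psi_U$, so this case is covered as well.) Part III is stated in \cite{MM} for bounded $V_+$, with the larger quantity $\ln^2\big(\mathrm e +2r\|v\|_{\mathsf L^\infty}\big)$ in place of $\ln\big(\mathrm e +rv(r)\big)$.

\subsection{Lieb-Thirring type estimates}

\begin{thm}\label{t: LT}\
\begin{enumerate}
 \item[a)] Unless $\beta\in(0,1/2)$ and $\theta =0$, for every $\gamma >0$ we have
\begin{align*}
 \tr\big(D(V)\big)_-^\gamma\lesssim\int_0^\infty v(r)^{1 +\gamma}W(r)\,\mathrm dr,
\end{align*}
where
\begin{align*}
 W(r) :=\begin{cases}1, &\text{on }\mathfrak M_{\mathrm I};\\ \max\big\{1,|\cot\theta|r^{-2\beta}\big\}, &\text{on }\mathfrak M_{\mathrm{II}};\\ \max\big\{1,-\ln(\mathrm e^{\tan\theta}r)\big\}^2, &\text{on }\mathfrak M_{\mathrm{III}}.\end{cases}
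\end{align*}
 \item[b)] For $\beta\in(0,1/2)$, $\theta =0$ and $\gamma >2\beta$ we have
\begin{align*}
 \tr\big(D(V)\big)_-^\gamma\lesssim\int_0^\infty\Big(v(r)^{1 +\gamma -2\beta}r^{-2\beta} +v(r)^{1 +\gamma}\Big)\,\mathrm dr.
\end{align*}
\end{enumerate}
Again $V_+$ satisfies Hypothesis A whenever the right hand side is finite.
\end{thm}

\section{Proof of Theorem \ref{t: pointwise}}

Since $B$ is a $2\times2$ matrix with eigenvalues $\pm\beta$, we have
\begin{align}\label{propagator}
 \|x^B\|_{\mathbb C^{2\times2}}\lesssim\max\{x,1/x\}^b\big(1 +|\ln x|\big), \qquad x >0.
\end{align}
In the limit circle case we can therefore integrate \eqref{ode} from the origin.

\begin{lem}\label{l: Volterra}
Let $b <1/2$. For $g\in\mathsf L^2$ the function $(Kg)(r) :=-\int_0^r(r/s)^BJg(s)\,\mathrm ds$ satisfies
\begin{align}\label{K bound}
 \big|(Kg)(r)\big|^2\lesssim r\int_0^r|g(s)|^2\,\mathrm ds.
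\end{align}
There is a linear functional $c$ on $\mathfrak D(D)$ such that
\begin{align}\label{Volterra}
 f =c(f)A +KDf \qquad\text{for all }f\in\mathfrak D(D).
\end{align}
\end{lem}

\begin{proof}
By \eqref{propagator} we have $\int_0^r\|(r/s)^B\|_{\mathbb C^{2\times2}}^2\,\mathrm ds\lesssim r$, so \eqref{K bound} follows from the Schwarz inequality. By \eqref{ode}, $u :=f -KDf$ solves $d^{\nu,\kappa}u =0$. Its Wronskian $\langle Ju,A\rangle_{\mathbb C^2}$ with $A$ is constant, because $\tr B =0$. Moreover, \eqref{K bound} and \eqref{propagator} give $|(KDf)(r)|\,|A(r)|\to0$ as $r\to+0$. Hence by \eqref{bc} the Wronskian is zero, and $u$ is a multiple of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: pointwise}]
Let $L :=1/E$ and $\|f\| =1$. Note that $Df\in\mathfrak H_E$ and $\|Df\|\leqslant1/L$. With $h :=\min\{r,L\}$, equation \eqref{ode} gives $|f'|\lesssim|f|/h +|Df|$ on $(r,r +h)$. Thus
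\begin{align}\label{Sobolev}
 |f(r)|\leqslant\int_r^{r +h}\Big(\frac{|f|}h +|f'|\Big)\,\mathrm ds\lesssim h^{-1/2} +\frac{h^{1/2}}L\lesssim\min\{r,L\}^{-1/2}.
\end{align}
This is \eqref{pointwise} for $r\geqslant L$. It remains to show $|f(r)|\lesssim L^{-1/2}|A(r)|/|A(L)|$ for $r\leqslant L$.

\emph{Case $b <1/2$.} By \eqref{K bound} we have $|(KDf)(r)|\lesssim r^{1/2}/L$. Evaluating \eqref{Volterra} at $L$ and using \eqref{Sobolev} we get $|c(f)|\,|A(L)|\lesssim L^{-1/2}$. Hence
\begin{align*}
 |f(r)|\lesssim L^{-1/2}\bigg(\frac{|A(r)|}{|A(L)|} +\Big(\frac rL\Big)^{1/2}\bigg).
\end{align*}
The first term dominates, since $|A(L)| =|(L/r)^BA(r)|\lesssim(L/r)^{1/2}|A(r)|$ by \eqref{propagator}.

\emph{Case $\beta\geqslant1/2$.} Now $|A(r)|/|A(L)| =(r/L)^\beta$. Let $\Pi_\pm :=(\mathbb I\pm B/\beta)/2$ be the eigenprojectors of $B$. Then \eqref{ode} reads
\begin{align*}
 (r^{\mp\beta}\Pi_\pm f)' =-r^{\mp\beta}\Pi_\pm JDf.
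\end{align*}
In particular, $r^\beta\Pi_-f$ has a limit at the origin. This limit is zero, because $f\in\mathsf L^2$ and $r^{-\beta}\notin\mathsf L^2(0,1)$. We integrate the equation for $\Pi_-f$ over $(0,r)$ and the one for $\Pi_+f$ over $(r,L)$. Using \eqref{Sobolev} at $L$, we obtain for every $\alpha\in[0,\beta]$
\begin{align}\begin{split}\label{bootstrap}
 |f(r)| &\lesssim\Big(\frac rL\Big)^\beta|f(L)| +\int_0^L\min\Big\{\frac sr,\frac rs\Big\}^\beta|(Df)(s)|\,\mathrm ds\\
 &\lesssim L^{-1/2}\Big(\frac rL\Big)^\alpha +\int_0^L\Big(\frac rs\Big)^\alpha|(Df)(s)|\,\mathrm ds.
\end{split}\end{align}
Consider the statement
\begin{align*}
 (\mathrm H_\alpha):\qquad|g(r)|\lesssim L^{-1/2}(r/L)^\alpha\|g\| \quad\text{for all }g\in\mathfrak H_E\text{ and }r\leqslant L,
\end{align*}
which becomes weaker as $\alpha$ decreases. By \eqref{Sobolev}, $(\mathrm H_{-1/2})$ holds. If $(\mathrm H_{\alpha -1/2})$ holds with $\alpha\in[0,\beta]$, we apply it to $g :=Df$ and bound the last integral in \eqref{bootstrap} by a constant times
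\begin{align*}
 L^{-3/2}(r/L)^\alpha\int_0^L(s/L)^{-1/2}\,\mathrm ds =2L^{-1/2}(r/L)^\alpha.
\end{align*}
So $(\mathrm H_\alpha)$ holds. After finitely many steps we reach $(\mathrm H_\beta)$, which is the claim.
\end{proof}

\section{Proof of Theorem \ref{t: alternative}}

\begin{proof}[Proof of Theorem \ref{t: alternative}, part \emph{I}]
On $\mathfrak M_{\mathrm I}$ we have $b <1/2$, and there is $\ell >1$ with $A(\ell r) =\ell^{-b}A(r)$. Indeed, we take $\ell :=\mathrm e^{2\pi/|\beta|}$ for $\beta\in\mathrm i\mathbb R_+$, and $\ell :=2$ in the remaining cases, where $A$ is homogeneous of degree $-b$. The dilation
\begin{align*}
 (Sf)(r) :=\ell^{-b}f(r/\ell)
\end{align*}
fixes $A$, so it preserves \eqref{bc} and $DS =\ell^{-1}SD$. As $\ell^{b -1/2}S$ is unitary, $S^k$ maps $\mathfrak G :=P_{[1,\ell)}(D)\mathsf L^2$ onto $P_{[\ell^{-k},\ell^{1 -k})}(D)\mathsf L^2$ for every $k\in\mathbb Z$, and
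\begin{align}\label{scaling}
 \langle S^kf,DS^kf\rangle =\ell^{-2bk}\langle f,Df\rangle.
\end{align}

\emph{Step 1: $\mathfrak G\neq\{0\}$.} Otherwise all the spaces $S^k\mathfrak G$ would be trivial, and so $D\leqslant0$. But for $0\neq\chi\in\mathsf C_0^\infty(\mathbb R_+)$ and $g_t(r) :=\mathrm e^{\mathrm itr}\chi(r)\binom1{\mathrm i}$ we have $\langle g_t,Dg_t\rangle =t\|g_0\|^2 +\langle g_0,Dg_0\rangle$, which is positive for large $t$.

\emph{Step 2: there is $f\in\mathfrak G$ with $c(f) =1$.} Suppose that $c$ vanishes on $\mathfrak G$, and consider the bounded non-decreasing function
\begin{align*}
 F(R) :=\sup\Big\{\int_0^R|g|^2\,\mathrm dr:\ g\in\mathfrak G,\ \|g\|\leqslant1\Big\}.
\end{align*}
If $g$ is in the unit ball of $\mathfrak G$, then so is $Dg/\ell$, and $g =KDg$ by \eqref{Volterra}. Hence \eqref{K bound} gives $|g(r)|^2\lesssim rF(r)$, and therefore $F(R)\lesssim\int_0^RrF(r)\,\mathrm dr$. Gronwall's lemma yields $F =0$, contrary to Step 1.

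\emph{Step 3: the trial functions.} Fix $f$ as in Step 2; the constants $C$ below may depend on it. Theorem \ref{t: pointwise} applied to $Df\in\mathfrak H_\ell$, together with \eqref{size}, gives $|(Df)(s)|\leqslant Cs^{-b}$ for $s\leqslant1/\ell$. Since also $Df\in\mathsf L^2$ and $b <1/2$, we have $\int_0^r|Df|^2\,\mathrm ds\leqslant Cr^{1 -2b}$ for all $r >0$. By Lemma \ref{l: Volterra} it follows that $|f(r) -A(r)|\leqslant Cr^{1 -b}$, and $SA =A$ implies
\begin{align}\label{approximation}
 \big|(S^kf)(r) -A(r)\big|\leqslant C\ell^{-k}r^{1 -b} \qquad\text{for all }r >0.
\end{align}
Let $\varphi_n :=n^{-1}\sum_{k =1}^nS^kf\in\mathfrak Q$. The summands belong to disjoint spectral intervals of $D$, so \eqref{scaling} and \eqref{approximation} give
\begin{align*}
 \|D^{1/2}\varphi_n\|^2\leqslant\frac{\langle f,Df\rangle}n, \qquad \big|\varphi_n(r) -A(r)\big|\leqslant\frac Cnr^{1 -b}.
\end{align*}
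By \eqref{integrability} the second estimate shows that $|V|^{1/2}\varphi_n\to|V|^{1/2}A$ in $\mathsf L^2$. Consequently,
\begin{align*}
 \lim_{n\to\infty}\big(\|D^{1/2}\varphi_n\|^2 -\mathfrak v[\varphi_n]\big) =-\int_0^\infty\langle A,VA\rangle_{\mathbb C^2}\,\mathrm dr <0,
\end{align*}
and $D(V)$ has negative spectrum.
\end{proof}

All the upper bounds come from the next lemma, whose proof follows the method of \cite{Rumin,Frank}. For $\tau\geqslant0$ let
\begin{align*}
 I_\tau(v) :=\int_0^\infty v(r)\int_\tau^{8v(r)}\omega(\lambda,r)\,\frac{\mathrm d\lambda}\lambda\,\mathrm dr.
\end{align*}
Here and below an integral is zero if its upper limit is less than its lower limit.

\begin{lem}\label{l: counting}
For every realisation and every $\tau\geqslant0$ we have $N_\tau(V)\lesssim I_\tau(v)$. If $I_\tau(2v)$ is finite for some $\tau$, then $V_+$ satisfies Hypothesis A.
\end{lem}

\begin{proof}
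Let $\tau >0$ and let $T :=D +\tau$, acting in $\mathfrak H_\infty$. We claim that if $\psi_1,\dots,\psi_n\in\mathfrak Q$ satisfy
\begin{align}\label{family}
 \langle T^{1/2}\psi_i,T^{1/2}\psi_j\rangle =\delta_{ij} \quad\text{and}\quad \int_0^\infty v|\psi_j|^2\,\mathrm dr\geqslant1 \qquad\text{for all }i,j,
\end{align}
then $n\lesssim I_\tau(v)$.

For $\psi\in\mathfrak Q$ and $E >0$ let $\psi^E :=P_{[0,E)}(T)\psi$. With $E_k :=2^{-k}E$, this function is the sum of the pieces $\chi_k :=P_{[E_k/2,E_k)}(T)\psi$ over the finitely many $k\geqslant0$ with $E_k >\tau$. We have $\|\chi_k\|^2\leqslant2E_k^{-1}\|T^{1/2}\chi_k\|^2$, and $\chi_k\in\mathfrak H_\lambda$ for all $\lambda\geqslant E_k$. Applying Theorem \ref{t: pointwise} and averaging over $\lambda\in[E_k,2E_k]$ we get
\begin{align*}
 |\chi_k(r)|^2\lesssim\|T^{1/2}\chi_k\|^2\int_{E_k}^{2E_k}\omega(\lambda,r)\,\frac{\mathrm d\lambda}\lambda.
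\end{align*}
The Schwarz inequality for the sum over $k$ now gives
\begin{align*}
 |\psi^E(r)|^2\lesssim G(E,r)\|T^{1/2}\psi\|^2, \qquad G(E,r) :=\int_\tau^{2E}\omega(\lambda,r)\,\frac{\mathrm d\lambda}\lambda.
\end{align*}
Applied to the linear combinations of the $\psi_j$, this bounds the operator norm of the $2\times n$ matrix with columns $\psi_j^E(r)$. Its Hilbert-Schmidt norm is at most $\sqrt2$ times larger, so $\sum_j|\psi_j^E(r)|^2\lesssim G(E,r)$. Thus, with $C$ depending only on $\nu$ and $\kappa$,
\begin{align*}
 \sum_{j =1}^n|\psi_j(r)|^2\leqslant CG(E,r) +2\sum_{j =1}^n\big|\psi_j(r) -\psi_j^E(r)\big|^2.
\end{align*}
We integrate this first over $E\in\big(0,4v(r)\big)$ and then over $r$. The function $G$ is non-decreasing in $E$, and by the spectral theorem $\int_0^\infty\|\psi_j -\psi_j^E\|^2\,\mathrm dE =\|T^{1/2}\psi_j\|^2 =1$. Hence \eqref{family} yields
\begin{align*}
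 4n\leqslant4C\int_0^\infty v(r)G\big(4v(r),r\big)\,\mathrm dr +2n =4CI_\tau(v) +2n,
\end{align*}
which proves the claim.

On the range of $P_{(-\infty,-\tau)}\big(D(V)\big)$ we have $\|T^{1/2}\psi\|^2\leqslant\mathfrak v[\psi]\leqslant\int_0^\infty v|\psi|^2\,\mathrm dr$. So each finite-dimensional subspace of this range has a basis satisfying \eqref{family}, and $N_\tau(V)\lesssim I_\tau(v)$ follows. For $\tau =0$ we pass to the limit $\tau\to+0$.

Finally, if $I_\tau(2v)$ is finite for some $\tau$, then it tends to zero as $\tau\to\infty$ by dominated convergence. For large $\tau$ the claim, with $2v$ in place of $v$, therefore rules out \eqref{family} even for $n =1$. This means that $\int_0^\infty v|\psi|^2\,\mathrm dr\leqslant\frac12\|T^{1/2}\psi\|^2$ for all $\psi\in\mathfrak Q$, which gives Hypothesis A for $V_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: alternative}, part \emph{II}]
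Let $\rho :=\max\{r,a\}$. By \eqref{size} we have $|A(s)|\gtrsim\sin\theta\,\max\{s,a\}^\beta$ for all $s >0$, and hence
\begin{align}\label{omega II}
 \omega(\lambda,r)\lesssim\frac{r^{-2\beta}\rho^{4\beta}}{\max\{\rho,1/\lambda\}^{2\beta}} =\Big(\frac\rho r\Big)^{2\beta}\min\{1,\lambda\rho\}^{2\beta}.
\end{align}
Since $1 <q <1 +2\beta$, it follows that
\begin{align*}
 \int_0^{8v(r)}\omega(\lambda,r)\,\frac{\mathrm d\lambda}\lambda\leqslant\big(8v(r)\big)^{q -1}\int_0^\infty\omega(\lambda,r)\,\frac{\mathrm d\lambda}{\lambda^q}\lesssim v(r)^{q -1}\Big(\frac\rho r\Big)^{2\beta}\rho^{q -1}.
\end{align*}
Thus $I_0(v)$ and $I_0(2v)$ are bounded by a constant times the right hand side of \eqref{CLR II}, and Lemma \ref{l: counting} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: alternative}, part \emph{III}]
We have $\omega(\lambda,r) =1$ for $\lambda\geqslant1/r$, and we use \eqref{size} for $\lambda <1/r$. This gives
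\begin{align*}
 \int_0^{8v(r)}\omega(\lambda,r)\,\frac{\mathrm d\lambda}\lambda\lesssim\big(1 +\ln^2(\mathrm e^{\tan\theta}r)\big)\int_0^\infty\frac{\mathrm d\lambda}{\lambda\big(1 +\ln^2(\mathrm e^{\tan\theta}/\lambda)\big)} +\int_{1/r}^{8v(r)}\frac{\mathrm d\lambda}\lambda.
\end{align*}
The first integral on the right hand side equals $\pi$, and the second is at most $\ln\big(1 +8rv(r)\big)$. As $1 +\ln(1 +16x)\lesssim\ln(\mathrm e +x)$ for $x\geqslant0$, both $I_0(v)$ and $I_0(2v)$ are bounded by a constant times the right hand side of \eqref{CLR III}. Lemma \ref{l: counting} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t: LT}}

By Lemma \ref{l: counting} and Fubini's theorem,
\begin{align}\label{moments}
 \tr\big(D(V)\big)_-^\gamma =\gamma\int_0^\infty\tau^{\gamma -1}N_\tau(V)\,\mathrm d\tau\lesssim\int_0^\infty v(r)\int_0^{8v(r)}\omega(\lambda,r)\lambda^{\gamma -1}\,\mathrm d\lambda\,\mathrm dr.
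\end{align}
In part a) we have $\omega(\lambda,r)\lesssim W(r)$ for all $\lambda$. On $\mathfrak M_{\mathrm I}$, where now $b =0$, this is immediate from \eqref{size}. On $\mathfrak M_{\mathrm{II}}$ it follows from \eqref{omega II}, because $(\rho/r)^{2\beta} =W(r)$. On $\mathfrak M_{\mathrm{III}}$ it follows from \eqref{size}, whose right hand side is at least $|\cos\theta|$ and increases for $r\geqslant\mathrm e^{-\tan\theta}$. In part b) we have $\omega(\lambda,r)\leqslant1 +(\lambda r)^{-2\beta}$. Integration over $\lambda$ in \eqref{moments} gives the two estimates.

Since $\lambda^{-1}\leqslant\lambda^{\gamma -1}$ for $\lambda\geqslant1$, the same computation with $2v$ in place of $v$ bounds $I_1(2v)$. The statement about Hypothesis A thus follows from Lemma \ref{l: counting}.\qed

\end{document}
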